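\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\f{\varphi}
\def\te{\theta}
\def\tor{\mathrm{tor}}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{Fundamental groups of pseudo--K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a
compact complex threefold carrying an indefinite K\"ahler metric. The
dimension cannot be lowered. The underlying symplectic manifold has vanishing
first Chern class, so the existence theorems of Taubes and of Fine and Panov
are realized by compatible structures on a single manifold. The main step is
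the construction of compact hyperbolic 4--orbifolds whose singular points are
isolated and of order two, and whose underlying spaces have arbitrary finitely
presented fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler structure consists of a complex structure and a symplectic form,
subject to two conditions: the form has type $(1,1)$, and it is positive. If
one keeps only the first condition, one obtains a {\it pseudo--K\"ahler}
structure.

The fundamental groups of compact K\"ahler manifolds are very special
\cite{abc}, although neither of the two structures imposes a restriction by
itself. Every finitely presented group occurs for closed symplectic
4--manifolds by Gompf \cite{go}, and for compact complex threefolds by Taubes
\cite{ta}. It even occurs for a closed 6--manifold which is both complex and
symplectic (see \cite{go} and \cite[Ch.~1]{abc}), but no relation between the
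two structures is obtained there. This leaves open the question whether they
can be chosen compatible.

In this article we answer the question affirmatively. We obtain all finitely
presented groups as fundamental groups of compact pseudo--K\"ahler
threefolds, and we deduce the complete list of signatures in which all these
groups occur (Theorem \ref{main} and Corollary \ref{sign}).

Our examples come from the twistor space of hyperbolic 4--space, which is a
homogeneous pseudo--K\"ahler threefold. Panov and Petrunin \cite{pp}
constructed compact hyperbolic 4--orbifolds whose underlying spaces have
arbitrary fundamental group. They recovered the theorem of Taubes by resolving
the twistor spaces of these orbifolds holomorphically. Fine and Panov
\cite{fp2} resolved the same spaces symplectically and obtained symplectic
6--manifolds with $c_1=0$. These are the results closest to ours, but neither
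resolution comes with a pseudo--K\"ahler metric. The orbifolds of \cite{pp}
are singular along surfaces. Over such a surface the twistor space has
singular curves whose normal spaces are indefinite, and the usual way of
extending a K\"ahler form to a blow--up does not apply.

The normal spaces are definite over {\it isolated} singular points of type
$\RM^4/\pm1$. Most of the work therefore goes into showing that hyperbolic
orbifolds with only such singularities still give every finitely presented
group (Theorem \ref{orb}).

In Section 2 we obtain all finitely presented groups from the subgroups of
one Coxeter group $T$ with nine generators. In Section 3 we map the reflection
group of the right--angled 120--cell onto $T\times\ZM_2^4$, in such a way that
the kernel is generated by reflections in points. This requires an explicit
colouring of the facets, which can be checked by hand. The orbifolds are
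constructed in Section 4 and the threefolds in the last section.

\bigskip

\section{Right--angled Coxeter groups}

The {\it right--angled Coxeter group} of a finite graph has one generator of
order two for each vertex, subject to the relations that adjacent generators
commute. Every element of finite order is conjugate to a product of distinct,
pairwise adjacent generators (see \cite{da}). A subgroup is called {\it even}
if all its elements have even length. For any group $H$ we denote by $H^\tor$
the normal subgroup generated by the elements of finite order.

\begin{ede}
Let $T$ be the right--angled Coxeter group with generators
$s_0,\ldots,s_4,t_1,\ldots,t_4$, in which the adjacent pairs are
$$\{s_k,s_l\}\ \ (|k-l|\ge2),\qquad
\{t_k,s_{k-1}\}\ \text{ and }\ \{t_k,s_k\}\ \ (1\le k\le4).$$
\end{ede}

The idea of realizing all finitely presented groups as quotients $H/H^\tor$,
with $H$ of finite index in a fixed group, is due to Panov and Petrunin
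\cite{pp}. We need the following version, in which the torsion is known
explicitly.

\begin{epr}\label{tel}
For every finitely presented group $G$ there is an even subgroup $H\subset T$
of finite index with the following properties.

1. Every non--trivial element of finite order in $H$ is conjugate in $T$ to
$t_ks_{k-1}$ or to $t_ks_k$ for some $k$.

2. $H/H^\tor$ is isomorphic to $G$.
\end{epr}

\begin{proof}
Choose a closed connected oriented smooth 4--manifold $Y$ with
$\pi_1(Y)\cong G$, and a smooth triangulation of it. Let $\Omega$ be the set of
flags $\sigma_0\subset\ldots\subset\sigma_4$ of simplices, where
$\dim\sigma_k=k$. Equivalently, $\Omega$ is the set of 4--simplices of the
barycentric subdivision. We let $s_k$ send a flag to the unique flag which
differs from it exactly in $\sigma_k$. These involutions generate a transitive
group, and $s_k$ commutes with $s_l$ for $|k-l|\ge2$.

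Let $K$ be the 2--skeleton of the cell decomposition dual to the barycentric
subdivision, so that $\pi_1(K)\cong G$. Its vertices are the flags, its edges
are the orbits of the $s_k$, and its 2--cells correspond to the orbits of the
groups $\langle s_k,s_l\rangle$, $k\ne l$. These cells are squares if
$|k-l|\ge2$.

An orbit of $\langle s_{k-1},s_k\rangle$ is a polygon. We number its vertices
$y_n$, $n\in\ZM/2m\ZM$, so that
$$s_{k-1}y_n=y_{n+(-1)^n},\qquad s_ky_n=y_{n-(-1)^n},$$
and we put $t_ky_n:=y_{1-n}$. Doing this on every orbit, we get an involution
$t_k$ of $\Omega$ which commutes with $s_{k-1}$ and $s_k$. Thus $T$ acts
transitively on $\Omega$. Let $H$ be the stabilizer of a flag.

Each flag defines an orientation of its 4--simplex, hence has a sign with
respect to the orientation of $Y$. All nine generators change this sign. They
therefore have no fixed points, and $H$ is even.

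1. No four generators of $T$ are pairwise adjacent. So a non--trivial element
of finite order in $H$ is conjugate to a product of two adjacent generators.
This product fixes some flag, which excludes the products $s_ks_l$.

2. Consider the graph with vertex set $\Omega$ and one edge, labelled $g$, for
each orbit of each of the nine generators $g$. Its fundamental group is the
stabilizer of a flag in the free product of the nine groups
$\langle g\rangle$. We obtain a complex with fundamental group $H$ by
attaching a disc along every path labelled $gg'gg'$, with $g,g'$ adjacent. By
the first part, we obtain $H/H^\tor$ if we also attach a disc along every
closed path labelled $t_ks_{k-1}$ or $t_ks_k$. After discarding redundant
discs, there is one square for each orbit of $\langle g,g'\rangle$ with four
elements, and one bigon for each orbit with two elements.

In the polygon above, the edges labelled $t_k$ are the parallel chords
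$y_ny_{1-n}$, $1\le n\le m$. There is a square between any two consecutive
chords, and there are bigons between the two extreme chords and the sides
$y_0y_1$ and $y_my_{m+1}$. Together these cells form a disc bounded by the
polygon. Our complex is therefore a subdivision of $K$, and $H/H^\tor\cong G$.
\end{proof}

\bigskip

\section{The right--angled 120--cell}

Hyperbolic space $\RM H^4$ contains a compact regular polytope with 120
dodecahedral facets and right dihedral angles. The reflections in its facets
generate a discrete cocompact group $W$. This is the right--angled Coxeter
group of the adjacency graph of the facets, which is the 1--skeleton of the
600--cell (see \cite{da}, \cite{pp}).

We call a set of four pairwise adjacent vertices of this graph a {\it
tetrahedron}. The product of its four elements is a {\it point reflection},
that is, the geodesic symmetry of $\RM H^4$ at a point.

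We use the classical decomposition of the 600--cell into two decagons and a
grand antiprism, written in terms of a $10\times10$ chessboard on the torus.
All indices are taken modulo 10. The square $x_{i,j}$ lies in column $i$ and
row $j$. It is {\it black} if $i+j$ is even and {\it white} otherwise.

\begin{elem}\label{board}
The 1--skeleton of the 600--cell is the graph with vertices $x_{i,j}$, $P_i$,
$Q_j$ and the following edges:
\begin{itemize}
\item every square is adjacent to the eight squares surrounding it;
\item a black square $x_{i,j}$ is adjacent to $x_{i,j\pm2}$, $P_i$ and
$P_{i+1}$;
\item a white square $x_{i,j}$ is adjacent to $x_{i\pm2,j}$, $Q_j$ and
$Q_{j+1}$;
\item $P_i$ is adjacent to $P_{i\pm1}$, and $Q_j$ to $Q_{j\pm1}$.
\end{itemize}
\end{elem}

\begin{proof}
The graph of the icosahedron consists of two poles and a cyclic sequence of
ten vertices, each joined to the next two, and joined alternately to the two
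poles. The neighbours of $P_i$ span such a graph: the poles are $P_{i\pm1}$,
and the sequence consists of the black squares of columns $i-1$ and $i$,
ordered by rows. So do the neighbours of $x_{0,0}$, with poles $P_1$,
$x_{-1,0}$ and sequence
$$P_0,\ x_{-1,1},\ x_{0,2},\ x_{0,1},\ x_{1,1},\ x_{1,0},\ x_{1,-1},\
x_{0,-1},\ x_{0,-2},\ x_{-1,-1}.$$
The remaining vertices reduce to these cases by translations and by the
automorphism $x_{i,j}\mapsto x_{j,i+1}$, $P_i\mapsto Q_{i+1}$,
$Q_j\mapsto P_j$.

The tetrahedra of our graph thus triangulate a closed connected 3--manifold
with icosahedral vertex links. If we give each of them the shape of a regular
spherical tetrahedron with dihedral angle $2\pi/5$, we get a spherical
manifold whose universal cover is the 600--cell. Both have 120 vertices, so
the covering is trivial.
\end{proof}

Colourings of facets are a standard way of producing torsion--free subgroups
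of right--angled reflection groups (cf. \cite{dj}). We need one which excludes
the rotations about planes but retains a large number of point reflections.

Let $L$ be the set consisting of all $P_i$, all $Q_j$, and the ten squares
$x_{i,j}$ with $0\le i\le4$ and $j\in\{0,4\}$. Let $F$ be the set of the other
ninety squares. We write $F=F_0\cup F_1$ according to the parity of the
column, and call $F_0$, $F_1$ and $L$ the three {\it families}.

The colours are the elements of $V=\ZM_2^2$, denoted by $0,1,2,3$, so that
$1+2=3$. For $x_{i,j}\in F$ we put $c(x_{i,j}):=a_i+b_j$, where $a$ and $b$
are given by the following table.
$$
\begin{array}{c|cccccccccc}
k&0&1&2&3&4&5&6&7&8&9\\ \hline
a_k&0&0&1&1&0&0&1&1&3&2\\
b_k&0&3&2&0&3&1&2&3&1&2\\ \hline
a_{k-1}+a_{k+1}&2&1&1&1&1&1&1&2&3&3\\
b_k+b_{k+1}&3&1&2&3&2&3&1&2&3&2\\
b_{k-1}+b_{k+1}&1&2&3&1&1&1&2&3&1&1
\end{array}
$$
Each vertex $v\in L$ receives a colour $c(v)$ and also a {\it label} $\te(v)$,
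which is a generator of $T$:
$$
\begin{array}{c|cccccccccc}
k&0&1&2&3&4&5&6&7&8&9\\ \hline
c(P_k)&1&2&1&2&1&2&1&2&1&2\\
c(Q_k)&0&3&0&3&0&3&0&3&0&3\\
c(x_{k,0})=c(x_{k,4})&0&1&0&2&3&&&&&\\ \hline
\te(P_k)&s_0&s_0&s_2&s_2&s_4&s_4&s_4&s_4&s_4&s_4\\
\te(Q_k)&s_1&s_1&s_1&s_1&s_3&s_3&s_3&s_3&s_3&s_3\\
\te(x_{k,0})&t_1&s_1&t_2&s_1&s_1&&&&&\\
\te(x_{k,4})&s_3&s_3&t_3&s_3&t_4&&&&&
\end{array}
$$

\begin{ede}
A tetrahedron is {\em balanced} if it has an even number of vertices in each
family and the sum of its colours is $0$. An edge between two vertices of $L$
is {\em good} if it belongs to a balanced tetrahedron whose other two vertices
lie in $F$.
\end{ede}

\begin{elem}\label{col}
1. Adjacent vertices of the same family have different colours.

2. Two distinct generators of $T$ are adjacent if and only if they are the
labels of two adjacent vertices of $L$.

3. Any two vertices with the same label are joined by a path of good edges,
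all of whose vertices have this label.

4. Each of the pairs $\{t_k,s_{k-1}\}$, $\{t_k,s_k\}$ is the pair of labels of
a good edge.
\end{elem}

\begin{proof}
1. In $F_0$ and $F_1$, the sum of the colours of two adjacent squares is an
entry in the last three lines of the first table, and none of these is $0$. In
$L$, the colours differ along the edges $P_iP_{i+1}$, $Q_jQ_{j+1}$ and
$x_{1,j}x_{3,j}$. Every other edge joins a vertex of colour $0$ or $3$ (a
black square or some $Q_j$) to a vertex of colour $1$ or $2$ (a white square
or some $P_i$).

2. The cycle of the $P_i$ gives the pairs $\{s_0,s_2\}$, $\{s_2,s_4\}$,
$\{s_4,s_0\}$, and the cycle of the $Q_j$ gives $\{s_1,s_3\}$. Any other edge
of $L$ with distinct labels contains a black square. The square $x_{4,0}$
gives $\{s_1,s_4\}$, the square $x_{0,4}$ gives $\{s_3,s_0\}$, and the square
labelled $t_k$ gives $\{t_k,s_{k-1}\}$ and $\{t_k,s_k\}$.

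3 and 4. In each line below, the two squares on the right lie in $F$ and
complete each edge on the left to a balanced tetrahedron. In the last six
lines $j\in\{0,4\}$.
$$
\begin{array}{l|l}
P_iP_{i+1},\ i\text{ odd}&x_{i,1},\ x_{i,3}\\
P_iP_{i+1},\ i\text{ even}&x_{i,6},\ x_{i,8}\\
Q_lQ_{l+1},\ l\text{ odd}&x_{8,l},\ x_{0,l}\\
Q_lQ_{l+1},\ l\text{ even}&x_{7,l},\ x_{9,l}\\ \hline
x_{1,j}Q_j&x_{0,j-1},\ x_{2,j-1}\\
x_{3,j}Q_{j+1}&x_{2,j+1},\ x_{4,j+1}\\
x_{0,j}x_{1,j},\quad x_{2,j}x_{1,j},\quad x_{2,j}P_2&x_{1,j-1},\ x_{1,j+1}\\
x_{4,j}x_{3,j}&x_{3,j-1},\ x_{3,j+1}\\
x_{0,j}P_0&x_{9,j-1},\ x_{9,j+1}\\
x_{4,j}P_5&x_{5,j-1},\ x_{5,j+1}
\end{array}
$$
Indeed, on both sides the two colours add up to $3$ in the first four lines,
and to $1$ in the others. These good edges give both assertions.
\end{proof}

By the second part of the lemma, the labels extend to a homomorphism
$\te:W\to T$ with $\te(v)=1$ for $v\in F$. Let
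$E:=V\oplus\ZM_2\oplus\ZM_2$, and define a homomorphism $\f:W\to E$ by
$$\f(v):=\begin{cases}(c(v),1,0)&\text{if }v\in F_0,\\
(c(v),0,1)&\text{if }v\in F_1,\\
(c(v),0,0)&\text{if }v\in L.\end{cases}$$
The point reflection of a balanced tetrahedron lies in the kernel of $\f$. We
put
$$\Psi:=(\te,\f):W\to T\times E$$
and denote by $N$ the subgroup generated by the point reflections contained in
$\ker\Psi$. It is normal in $W$, and $\Psi$ descends to $W/N$.

We say that four squares of $F$ form a {\it frame} if three of them lie in one
family and have distinct colours, while the fourth lies in the other family.
The image of a frame under $\f$ is a basis of $E$.

\begin{elem}\label{gen}
The subgroup of $W/N$ generated by $F$ is mapped isomorphically onto $E$ by
$\f$.
\end{elem}

\begin{proof}
All computations take place in $W/N$. The squares
$x_{1,1},x_{1,2},x_{1,3},x_{0,2}$ form both a tetrahedron and a frame. So they
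generate a subgroup $A$ which $\f$ maps isomorphically onto $E$. We have to
show that $A$ contains every square of $F$.

Each $2\times2$ block contained in $F$ is a balanced tetrahedron, and gives
the relation
\begin{equation}\label{block}
x_{i,j}\,x_{i+1,j}=x_{i,j+1}\,x_{i+1,j+1}.
\end{equation}
Hence if $A$ contains three squares of such a block, it contains the fourth.

Let $R_{i,j}$ be the rectangle formed by columns $i-1,i,i+1$ and rows $j,j+1$.
We call it {\it tight} if it is contained in $F$ and
$a_{i-1}+a_{i+1}=b_j+b_{j+1}$. One of its two rows has white ends. In a tight
rectangle these two ends and the two middle squares form a balanced
tetrahedron. By (\ref{block}), applied twice, the product of the two ends is
the same for both rows. Thus
\begin{equation}\label{tight}
x_{i-1,j}\,x_{i+1,j}=x_{i-1,j+1}\,x_{i+1,j+1}=x_{i,j}\,x_{i,j+1}.
\end{equation}
By (\ref{block}) and (\ref{tight}), if $A$ contains one row or two consecutive
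columns of a tight rectangle, then it contains the whole rectangle.

Consider the band formed by rows $1,2,3$. By (\ref{block}), $A$ contains its
columns $0$ and $1$. Since $b_1+b_2=1$ and $b_2+b_3=2$, one of $R_{i,1}$,
$R_{i,2}$ is tight for each $0\le i\le7$. For these $i$, if $A$ contains two
consecutive columns of the band among $i-1,i,i+1$, it contains the third: two
of its squares come from the tight rectangle, and the last one from
(\ref{block}). In this way we reach columns $-1,\ldots,8$, that is, the whole
band.

Next, for every $j$ one of $R_{6,j}$, $R_{7,j}$, $R_{8,j}$ is tight. Together
with (\ref{block}), this allows us to pass from row $j$ to row $j+1$ inside
columns $5,\ldots,9$. So $A$ contains these five columns entirely.

Since $b_6+b_7=1$ and $b_7+b_8=2$, the argument used for the first band
applies to rows $6,7,8$, starting from columns $5$ and $6$. Finally, rows $5$
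and $9$ follow from (\ref{block}). This exhausts $F$.
\end{proof}

\begin{epr}\label{ker}
The homomorphism $\Psi$ is surjective, and its kernel is generated by point
reflections.
\end{epr}

\begin{proof}
We show that $\Psi:W/N\to T\times E$ is an isomorphism. Let $A\cong E$ be the
subgroup of $W/N$ generated by $F$. By Lemma \ref{gen}, every frame generates
$A$.

If the ends $v,w$ of a good edge have the same label, the corresponding point
reflection lies in $\ker\Psi$, so $vw\in A$. By Lemma \ref{col}.3, all
vertices with a given label $g$ lie in a single coset $C_g$ of $A$.

We claim that $A$ is central. Each label is carried by some $P_i$, some $Q_j$
or some black square. These vertices are adjacent to all squares of the
following frames:
\begin{itemize}
\item for $P_i$, the frame $x_{k,1},x_{k,3},x_{k,5},x_{k',2}$, where
$\{k,k'\}=\{i-1,i\}$ and $k$ is odd;
\item for $Q_j$, the frame $x_{0,l},x_{2,l},x_{8,l},x_{7,l'}$, where
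$\{l,l'\}=\{j-1,j\}$ and $l$ is odd;
\item for a black square $x_{i,j}\in L$, the frame
$x_{i,j-2},x_{i,j-1},x_{i,j+1},x_{i+1,j+1}$.
\end{itemize}
So each $C_g$ contains an element commuting with the Abelian group $A$. As $A$
and these cosets generate $W/N$, the claim follows.

Let $\tilde g$ be the unique element of $C_g$ with $\f(\tilde g)=0$. Since $A$
is central and of exponent two, $\tilde g^2=1$. By Lemma \ref{col}.2, the
elements associated with adjacent generators of $T$ commute. The assignment
$g\mapsto\tilde g$ and the inverse of $\f|_A$ therefore define a surjective
homomorphism $T\times E\to W/N$. Its composition with $\Psi$ is the identity
of $T\times E$, so both maps are isomorphisms.
\end{proof}

\bigskip

\section{Hyperbolic orbifolds with isolated singularities}

We recall the theorem of Armstrong \cite{ar}. If a group $\G$ acts properly
discontinuously on a simply connected manifold, then the fundamental group of
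the orbit space is the quotient of $\G$ by the subgroup generated by the
elements having a fixed point. For a discrete group of isometries of $\RM H^4$
this quotient is $\G/\G^\tor$.

Without the condition on the elements of finite order, the next result is due
to Panov and Petrunin \cite{pp}. A simply connected orbifold of the required
kind was used in \cite{fp1}.

\begin{ath}\label{orb}
For every finitely presented group $G$ there is a discrete cocompact group
$\G$ of orientation preserving isometries of $\RM H^4$ such that every
non--trivial element of finite order in $\G$ is a point reflection, and
$$\pi_1(\RM H^4/\G)\cong\G/\G^\tor\cong G.$$
\end{ath}

\begin{proof}
Let $H\subset T$ be given by Proposition \ref{tel}, and put
$$\G:=\Psi^{-1}(H\times\{0\}).$$
This group has finite index in $W$. Since $\f$ vanishes on $\G$ and $H$ is
even, any word representing an element of $\G$ has an even number of letters
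from each family, and its colours add up to $0$. In particular $\G$ preserves
the orientation. The same two conditions hold for all conjugates in $W$ of
elements of $\G$.

A non--trivial element of finite order in $\G$ is thus conjugate to a product
of two or four pairwise adjacent generators. In the first case these would
have the same family and the same colour, contradicting Lemma \ref{col}.1. So
the element is a point reflection.

By Proposition \ref{ker}, the homomorphism $\te:\G\to H$ is surjective, and
its kernel $N$ is contained in $\G^\tor$. It remains to prove that
$\te(\G^\tor)=H^\tor$. One inclusion is clear. For the other, let $h\ne1$ be an
element of finite order in $H$. By Proposition \ref{tel}, we can write
$h=\te(w)\,t_ks\,\te(w)^{-1}$ with $w\in W$ and $s\in\{s_{k-1},s_k\}$. Lemma
\ref{col}.4 provides a point reflection $r\in W$ with $\Psi(r)=(t_ks,0)$. Then
$\Psi(wrw^{-1})=(h,0)$, so $wrw^{-1}$ is an element of order two in $\G$ which
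maps to $h$. We conclude that $\G/\G^\tor\cong H/H^\tor\cong G$.
\end{proof}

\bigskip

\section{Pseudo--K\"ahler threefolds}

\begin{ede}
A {\em pseudo--K\"ahler manifold} is a complex manifold $(X,J)$ with a closed
non--degenerate real $(1,1)$--form $\omega$. Its {\em signature} $(p,q)$ is
that of the associated Hermitian form, so that $p+q=\dim_\CM X$.
\end{ede}

We denote by $c_1(X,\omega)$ the first Chern class of $X$ as a symplectic
manifold. It is computed with any almost complex structure $J'$ for which
$\omega(\cdot,J'\cdot)$ is a Riemannian metric, and in the indefinite case it
differs in general from $c_1(X,J)$. We can now prove our main result.

\begin{ath}\label{main}
Every finitely presented group is the fundamental group of a compact
pseudo--K\"ahler threefold $(X,J,\omega)$ of signature $(2,1)$, which moreover
satisfies $c_1(X,\omega)=0$ in $H^2(X,\ZM)$.
\end{ath}

\begin{proof}
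We first describe the twistor space of $\RM H^4$. Write the points of
$\HM^2=\CM^4$ as pairs $(z,w)$ with $z,w\in\CM^2$. The group $Sp_{1,1}$
consists of the complex linear maps which preserve $|w|^2-|z|^2$ and the
1--form
$$\vartheta=w_1dw_2-w_2dw_1-z_1dz_2+z_2dz_1.$$
The space of negative quaternionic lines is $\RM H^4$, and $Sp_{1,1}/\pm1$ is
its group of orientation preserving isometries. This group acts transitively
on
$$Z:=\{[z:w]\in\CM P^3\ :\ |w|<|z|\},$$
which fibres over $\RM H^4$ with projective lines as fibres. It preserves the
holomorphic distribution $\ker\vartheta$ and the form
$$\omega_0:=-dd^c\log(|z|^2-|w|^2),\qquad
dd^c:=\sqrt{-1}\,\partial\bar\partial.$$

Let $o\in\RM H^4$ be the point with fibre $\{w=0\}$. Its stabilizer in
$Sp_{1,1}$ is $SU_2\times SU_2$, and the point reflection at $o$ acts by
$[z:w]\mapsto[z:-w]$. The sublevel sets of $u:=|w|^2/|z|^2$ are the preimages
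of the balls centred at $o$.

\smallskip

{\it The complex manifold.} Given $G$, choose $\G$ as in Theorem \ref{orb}.
The points of $\RM H^4$ with non--trivial stabilizer in $\G$ form a closed
discrete set $S$, consisting of finitely many orbits. Each of these
stabilizers has order two. Let $\hat Z$ be the blow--up of $Z$ along the
fibres over $S$, and put $X:=\hat Z/\G$. This space is compact.

To study $X$ near an exceptional divisor we may assume that the corresponding
point of $S$ is $o$. The formulas
$$z=(1,\lambda),\qquad w=(\nu,\nu\mu)$$
define a chart $(\lambda,\mu,\nu)$ of the blow--up, whose translates under
$SU_2\times SU_2$ cover a neighbourhood of the divisor. The point reflection
acts by $\nu\mapsto-\nu$. Hence $X$ is a complex manifold, with local
coordinates $(\lambda,\mu,\xi)$, where $\xi:=\nu^2$. In these coordinates
\begin{equation}\label{contact}
\vartheta=\xi\,d\mu-d\lambda,
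\end{equation}
so $\ker\vartheta$ induces a holomorphic contact distribution $D$ on all of
$X$. In particular, the Lie bracket gives an isomorphism
\begin{equation}\label{levi}
\Lambda^2D\cong TX/D.
\end{equation}

The manifold $Z$ is an $S^2$--bundle over a contractible space, so $Z$ and its
blow--up $\hat Z$ are simply connected. The elements of $\G$ with a fixed
point on $\hat Z$ are exactly those of finite order. Armstrong's theorem gives
$\pi_1(X)\cong\G/\G^\tor\cong G$.

\smallskip

{\it The K\"ahler form.} We modify $\omega_0$ near the exceptional divisors by
means of the Calabi ansatz \cite{ca}. On $Z\setminus\{w=0\}$ put
$$\omega_1:=dd^c\log|z|^2,\qquad\omega_2:=dd^c\log|w|^2,\qquad\rho:=\log u,$$
so that $dd^c\rho=\omega_2-\omega_1$. For a smooth function $f$ of $u$, choose
$\Phi$ with $u\Phi'=f$ and consider the closed real $(1,1)$--form
$$\omega_f:=-\omega_1+dd^c\Phi(u)
=-(1+f)\,\omega_1+f\,\omega_2+uf'\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho.$$
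It equals $\omega_0$ for $f=u/(1-u)$. By $SU_2\times SU_2$--invariance, it is
enough to examine $\omega_f$ at the points $\lambda=\mu=0$. There the
associated Hermitian form is, up to a positive constant,
$$-(1+f)\,|d\lambda|^2+f\,|d\mu|^2+f'\,|d\nu|^2,$$
and (\ref{contact}) gives $|d\lambda|=u\,|d\mu|$ on $\ker\vartheta$. Thus
$\omega_f$ has signature $(2,1)$ and is positive on $\ker\vartheta$ wherever
\begin{equation}\label{pos}
f>0,\qquad f'>0,\qquad\frac{f}{1+f}>u^2.
\end{equation}
These inequalities hold for $f=u/(1-u)$. By homogeneity, $\omega_0$ has both
properties on all of $Z$.

Choose $0<\e<1/2$ so small that the balls $\{u<2\e\}$ around the points of $S$
are pairwise disjoint. Since $\e<\e/(1-\e)$, there is a smooth function $f$ on
$[0,1)$, with $f'>0$ on $(0,1)$, such that
$$f=\e+u^2\ \text{ near }u=0,\qquad f=\frac u{1-u}\ \text{ for }u\ge\e.$$
For $u\le\e$ we have $f/(1+f)\ge\e/(1+\e)>\e^2\ge u^2$, so (\ref{pos}) holds
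on $(0,1)$. Near $u=0$,
$$\omega_f=-(1+\e)\,\omega_1+\e\,\omega_2+\tfrac12\,dd^c(u^2),\qquad
u^2=|\xi|^2\left(\frac{1+|\mu|^2}{1+|\lambda|^2}\right)^2.$$
This expression is smooth in $(\lambda,\mu,\xi)$. Along $\xi=0$ it is diagonal
in these coordinates, negative in the direction of $\lambda$ and positive in
the directions of $\mu$ and $\xi$. The last two directions span $D$ there.

We replace $\omega_0$ by $\omega_f$ over the ball around each point of $S$.
Since $\omega_f$ is invariant under the stabilizer of $o$, the result is well
defined and $\G$--invariant. It induces a pseudo--K\"ahler form $\omega$ of
signature $(2,1)$ on $X$, which is positive on $D$.

\smallskip

{\it The first Chern class.} The orthogonal complement $D^\perp$ is a negative
complex line bundle, isomorphic to $TX/D$. As Eells and Salamon \cite{es} did
on twistor spaces, we define $J':=J$ on $D$ and $J':=-J$ on $D^\perp$. This
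reverses the sign of the metric on $D^\perp$, so $\omega(\cdot,J'\cdot)$ is
Riemannian. By (\ref{levi}),
$$c_1(X,\omega)=c_1(D)-c_1(TX/D)=0.\qedhere$$
\end{proof}

\begin{ecor}\label{sign}
Every finitely presented group is the fundamental group of a compact
pseudo--K\"ahler manifold of signature $(p,q)$ if and only if $p,q\ge1$ and
$p+q\ge3$.
\end{ecor}

\begin{proof}
Suppose that the inequalities hold. After changing the sign of the form if
necessary, we may assume $p\ge2$. We then take
$X\times\CM P^{p-2}\times\CM P^{q-1}$, with the Fubini--Study form on the
second factor and its negative on the third.

In the remaining cases the free group of rank two does not occur. A manifold
with this fundamental group would admit a K\"ahler metric. This is clear if
$pq=0$. If $p=q=1$, it holds because a compact complex surface with even first
Betti number is K\"ahler \cite[Ch.~IV]{bhpv}. A connected double cover would
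then be a compact K\"ahler manifold with $b_1=3$, which is impossible.
\end{proof}

\noindent{\bf Remark.} For each $G$ the construction gives infinitely many
homotopy types. The index of $\G$ in $W$ is $16\,|\Omega|$, where $\Omega$ is
the set of flags in Proposition \ref{tel}. The centre of a point reflection in
$N$ has a stabilizer of order 16 in $W$, and every point of its $W$--orbit has
a stabilizer of order 2 in $\G$. This orbit therefore splits into $2\,|\Omega|$
orbits of $\G$. The corresponding exceptional divisors of $X$ are disjoint,
and each has degree $-2$ on one of its own rulings. Hence
$b_2(X)\ge2\,|\Omega|$, which becomes arbitrarily large when the triangulation
is refined.

\smallskip

\noindent{\bf Remark.} The symplectic form $\omega_0$ goes back to Reznikov
\cite{re}, and the vanishing of its first Chern class was observed by Fine and
Panov (see \cite{fp1}, \cite{fp2}). The symplectic resolution of the twistor
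fibres over isolated points of order two appears in \cite{fp1}, where it gives
a simply connected symplectic 6--manifold with $c_1=0$.

\bigskip

\end{document}
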